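\documentclass[notitlepage,10pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\G{{\mathcal G}}
\def\eps{\varepsilon}
\def\dist{\mathrm{dist}}
\def\area{\mathrm{area}}
\def\II{\mathrm{II}}
\def\Proof{\noindent\textit{Proof. }}
\def\qed{$~\square$\goodbreak\medskip}
\def\step#1{\medskip\noindent\textbf{#1}}

\title{Knotted embedded tori with prescribed mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $H(X)=1+A(X/|X|)|X|^{-\gamma}$ for large $|X|$, where $\gamma>0$ is arbitrary, $A$ is negative and real-analytic, and the level surfaces of $H$ are positively curved. If $A$ is not constant, the boundary of every handlebody of positive genus in $\R^3$, in particular a torus of any knot type, is isotopic to infinitely many embedded surfaces with mean curvature $H$. These surfaces go to infinity, and their area is at most proportional to their distance from the origin. If $A$ is constant, tori with these properties exist too, but they are necessarily unknotted. The proof reduces the problem to the equilibrium of a network of heavy strings, which is steered by attaching chains of spheres as ballast.
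\end{abstract}

\section{Introduction and main results}

Given a function $H\colon\R^3\to\R$, we ask which isotopy classes of compact, connected, embedded surfaces contain an \emph{$H$-surface}, that is, a surface with mean curvature $H(X)$ at each of its points $X$. For tori this amounts to asking which knots occur. The model for our functions is
\begin{equation}\label{model}
H(X)=1+W(X)\quad\text{for large $|X|$},\qquad W(X):=\frac{A(X/|X|)}{|X|^{\gamma}},
\end{equation}
with $\gamma>0$ and $A\colon\S^2\to(-\infty,0)$.

The search for $H$-surfaces of given genus is Problem 59 in Yau's list \cite{Yau}. For constant $H$ there are immersed tori \cite{Wente}, but the embedded solutions are round spheres \cite{Alex}. The main theorem of Caldiroli and Musso \cite{CM} asserts the existence of a sequence of embedded tori when $H$ is radial and behaves like (\ref{model}), with $A<0$ constant and $\gamma\in(0,2)$. These tori are normal graphs over unduloids bent along large circles, so they are unknotted. Later Caldiroli, Iacopetti and Musso \cite{CIM}, who also allow a non-constant $A$, proved that certain neighborhoods of the bent unduloids contain no $H$-surface. They noted that this is somewhat at odds with \cite{CM}, and suggested that Alexandrov's theorem may keep some rigidity in this class. We use no result of \cite{CM}, and our surfaces are not graphs over bent unduloids.

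Our reference configurations are as follows. Take a graph in $\R^3$, dilate it by a large factor $R$, and place almost tangent unit spheres along its edges. To some of these spheres attach a \emph{pendant}, namely a further chain of spheres with a free end. Then join adjacent spheres by small necks. The resulting surface bounds a regular neighborhood of the graph, whatever the pendants are.

Write $W=-\rho^{-\gamma}$, so that $\rho$ is positively homogeneous of degree one, and set $M:=\{\rho=1\}$. Let $G$ be the identity component of the group of rotations preserving $A$. Thus $G$ is trivial unless $A$ is axially symmetric, and $G=SO(3)$ exactly when $A$ is constant.

\begin{Theorem}\label{T:main}
Let $\gamma>0$ and $H\in C^2(\R^3)$. Assume that:
\begin{itemize}
\item[$(H_0)$] $A$ is negative and real-analytic, and $M$ has positive Gaussian curvature;
\item[$(H_1)$] $H\to1$, $D^2H\to0$ and $\nabla H=\nabla W+o(|X|^{-\gamma-1})$ as $|X|\to\infty$;
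\item[$(H_2)$] $H$ is invariant under $G$.
\end{itemize}
If $A$ is not constant, let $\mathcal B\subset\R^3$ be any smoothly embedded handlebody of positive genus. If $A$ is constant, let $\mathcal B$ be an unknotted solid torus. Then there is $C>0$ such that for every large $R$ there exist at least $2^{R/C}$ pairwise non-congruent embedded $H$-surfaces which are isotopic to $\partial\mathcal B$, lie in $\{R/2<\rho<2R\}$, and have area at most $CR$.
\end{Theorem}

Condition $(H_0)$ holds when $M$ is an ellipsoid, and whenever $A$ is analytic and $C^2$-close to a negative constant. Condition $(H_2)$ is void when $G$ is trivial, and the model (\ref{model}) always satisfies it near infinity, which is all we use. For instance, every knot occurs for $H=1-(x_1^2+x_2^2+2x_3^2)^{-\gamma/2}$. The radial functions of \cite{CM} satisfy $(H_0)$--$(H_2)$, the gradient estimate following by interpolation. So we obtain infinitely many embedded tori for them, with no restriction on $\gamma$, although not with the shape described in \cite{CM}.

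The list of isotopy classes is the largest possible in positive genus, because a compact connected embedded surface with positive mean curvature bounds a handlebody \cite{MSY}. The exception for constant $A$ is also necessary.

\begin{Theorem}\label{T:radial}
Let $\gamma>0$, and let $H$ be radial and satisfy $(H_1)$ with a constant $A<0$. There are $R_0,\delta_0>0$ such that every embedded $H$-torus $\Sigma=\partial\Omega$, with $\Omega$ bounded, is unknotted provided that
\begin{equation}\label{size}
R:=\dist(0,\Sigma)\ge R_0\quad\text{and}\quad\int_\Omega|X|^{-\gamma}\,dX\le\delta_0R.
\end{equation}
\end{Theorem}

For large $R$ the second inequality is automatic if $\gamma>3$. For every $\gamma>0$ it follows from a bound $\area(\Sigma)\le CR$, since $|\Omega|\le\area(\Sigma)$ and $|X|\ge R-2$ in $\Omega$ (see Section \ref{S:radial}). Hence:

\begin{Corollary}
Assume $(H_0)$--$(H_2)$ and fix a nontrivial knot type. There is a sequence of embedded $H$-tori $\Sigma_n$ of that type with $\dist(0,\Sigma_n)\to\infty$ and $\area(\Sigma_n)=O(\dist(0,\Sigma_n))$ if and only if $A$ is not constant.
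\end{Corollary}

Analyticity can be traded for genericity (Remark \ref{R:generic}). We leave open whether the convexity of $M$, or the integral condition in (\ref{size}) for $\gamma\le3$, can be dropped, and we do not attempt to remove $(H_2)$.

The proofs follow a mechanical picture. A unit sphere is pushed outwards by a force proportional to $\nabla H$, and a neck transmits a tension proportional to its size. Thus a chain of spheres behaves like a heavy string, and the pendants act as ballast which we may distribute as we please. A short pendant pulls along $\nabla W$. A pendant of length comparable to $R$ pulls along the gradient of a second potential $V$. In the radial case both forces are central and the string stays in a plane. Otherwise there are places where they are independent, and there we can braid several strands in any way. The strands are closed up by Poincar\'e recurrence. Since the length of a pendant is an integer, the ballast cannot be tuned exactly, and so we also have to show that the equilibrium can be made non-degenerate.

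The gluing of spheres goes back to Kapouleas \cite{Kap}. We use weighted spaces similar to those of \cite{MP,CM}, and the flux of \cite{KKS}. Straight chains with varying neck-sizes appear in \cite{BM,Bu1}. The work closest to our reduction is Butscher's \cite{Bu2}. It derives a string equation, with junctions and free ends, for surfaces of large constant mean curvature in a Riemannian manifold, and takes the existence of a non-degenerate network as a hypothesis. Our use of recurrence and of iterated derivations is borrowed from geometric control theory \cite{Jur}. The proof of Theorem \ref{T:radial} starts from the Heintze--Karcher inequality as proved in \cite{MR}. Its deficit was used by Ciraolo and Maggi \cite{CiM} to detect unions of balls under an area bound.

Section \ref{S:prel} collects preliminaries and Section \ref{S:glue} contains the gluing. In Section \ref{S:red} we pass from non-degenerate networks to surfaces. Non-degeneracy is obtained in Section \ref{S:var}, and the networks are built in Section \ref{S:net}. Theorem \ref{T:radial} is proved in Section \ref{S:radial}.

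\section{Preliminaries on necks and hanging chains}\label{S:prel}

We denote by $N$ the outer normal of a surface, by $\II$ its second fundamental form and by $\mathfrak M$ its mean curvature, equal to $1$ on the unit sphere.

For small $a>0$ put $\bar a=a(1-a)$. The unduloid with mean curvature $1$ and neck-size $a$ has the conformal parametrization $(x(t)\cos\theta,x(t)\sin\theta,z(t))$, where
$$
x''=(1-2\bar a)x-2x^3,\quad z'=\bar a+x^2,\quad x(0)=a,\quad x'(0)=z(0)=0.
$$
We call \emph{neck} the component of $\{x\le1/10\}$ containing the \emph{waist} $\{t=0\}$. The Jacobi operator $\Delta+|\II|^2$ equals $x^{-2}\mathfrak L_a$, where
$$
\mathfrak L_a=\partial_{tt}+\partial_{\theta\theta}+2U,\qquad U=x^2+\bar a^2x^{-2}.
$$
From $x^2=(x')^2+(z')^2$ we get
\begin{equation}\label{logx}
(x'/x)^2=1-U-2\bar a,\qquad(x'/x)'=U-2x^2.
\end{equation}
In particular $U\le1$. On the neck $x''\ge x/4$, so $\int(U+\bar a)\,dt\le C$. Then (\ref{logx}) shows that $x$ is comparable to $a\cosh t$, uniformly in $a$. A function on the neck is called \emph{normalized} if its Fourier modes of order $0,\pm1$ in $\theta$ have zero Cauchy data at $t=0$.

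\begin{Lemma}\label{L:neck}
The following holds on the neck, with $C$ independent of $a$.
\begin{itemize}
\item[(i)] The equation $\mathfrak L_a\varphi=g$ has a normalized solution, linear in $g$, with $\sup x^{-7/4}|\varphi|\le C\sup x^{-7/4}|g|$.
\item[(ii)] If $\varphi$ is normalized, $|\varphi|\le1$, and $\mathfrak L_a\varphi=g_0(t)+g_1(t,\theta)$ with $|g_0|\le x^2$ and $|g_1|\le x^{5/2}$, then $|\varphi|\le Cx^2$.
\end{itemize}
\end{Lemma}

\Proof
Since $\int U\le C$, Gronwall's lemma bounds by $Ce^{|t-s|}$ the propagators of the equations for the modes $0,\pm1$. The right-hand sides are bounded by powers of $x$ with exponent larger than $1$, so integration from $t=0$ gives both estimates for these modes.

On the remaining modes the Dirichlet problem is coercive, and in (i) we take its solution. Let $E(t)$ and $E_g(t)$ be the $L^2(\S^1)$ norms of this part of $\varphi$ and of $\mathfrak L_a\varphi$. Where $E>0$ we have $\mathfrak BE:=E''-(4-2U)E\ge-E_g$. By (\ref{logx}),
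$$
\mathfrak Bx^m=x^m\big[(m^2-4)(1-U)+(m-2)U-2mx^2-2m^2\bar a\big].
$$
Hence $\mathfrak Bx^{7/4}\le-\frac14x^{7/4}$ and $\mathfrak B(x^2-x^{5/2})\le-\frac14x^{5/2}$. The maximum principle gives $E\le Cx^{7/4}\sup x^{-7/4}|g|$ in (i) and $E\le Cx^2$ in (ii). Local elliptic estimates make these bounds pointwise.
\qed

Let a region $P$ be bounded by a surface $\Sigma_P$ and by flat discs $D_i$ with outer normals $n_i$. Let $\mu$ be the outer conormal of $\Sigma_P$. The \emph{flux} $F_i$, the \emph{torque} $L_i$ and the \emph{weight} $Q(P)$ are defined by
$$
2\pi F_i=\int_{\partial D_i}\mu-2\int_{D_i}Hn_i,\quad
2\pi L_i=\int_{\partial D_i}X\wedge\mu-2\int_{D_i}HX\wedge n_i,\quad
\pi Q(P)=\int_P\nabla H.
$$
The identity $\Delta X=-2\mathfrak MN$ and the divergence theorem give
\begin{equation}\label{balance}
Q(P)+\sum_iF_i=-\frac1\pi\int_{\Sigma_P}(\mathfrak M-H)N.
\end{equation}
In the same way, $\sum L_i=0$ if $\mathfrak M=H$ and $H$ is radial.

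Finally we describe a uniform chain of length $\ell$ hanging from a point $p$ in the field $\nabla W$. Set $\nu=\nabla W/|\nabla W|$.

\begin{Lemma}\label{L:chain}
For small $\ell>0$ and $\rho(p)>1/2$ there is a unique curve $q(p,\cdot)\colon[0,1]\to\R^3$ with
$$
q(p,0)=p,\qquad\partial_\sigma q=\ell\frac{\Phi}{|\Phi|},\qquad\Phi(\sigma)=\int_0^1\nabla W\big(q(p,\sigma+r(1-\sigma))\big)\,dr.
$$
The function $V(p)=\int_0^1W(q(p,\sigma))\,d\sigma$ is negative, real-analytic and $G$-invariant. It satisfies $\nabla V(p)=\Phi(0)$ and $|V|+|p||\nabla V|\le C|p|^{-\gamma}$. Near $M$, with all derivatives,
\begin{equation}\label{expV}
q=p+\ell\sigma\nu(p)+O(\ell^2),\qquad V=W+\tfrac\ell2|\nabla W|+O(\ell^2).
\end{equation}
Moreover $q$ restricts to an embedding of $M\times[0,1]$.
\end{Lemma}

\Proof
In integral form the equation is a fixed point problem in $C([0,1],\R^3)$, analytic in $(q,p,\ell)$, with contraction constant $O(\ell/|p|)$. This gives existence, uniqueness, analyticity and (\ref{expV}). When $p$ varies, $\partial_\sigma\delta q$ is orthogonal to $\Phi$, so
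$$
\delta V=\Phi(0)\cdot\delta p+\int_0^1(1-\sigma)\Phi\cdot\partial_\sigma\delta q\,d\sigma=\Phi(0)\cdot\delta p.
$$
The decay follows from that of $W$. In the variables $(p,r)=(p,\ell\sigma)$, the map $q$ is $O(\ell)$-close in $C^1$ to $p+r\nu(p)$, which is bi-Lipschitz because $M$ is convex.
\qed

\section{Study of the gluing problem}\label{S:glue}

Let $\G$ be a finite connected simple graph whose vertices have degree at most $3$, and let $\eta>0$ be small. The \emph{data} are:
\begin{itemize}
\item a point $P_v$ for each vertex, with $\|H-1\|_{C^2(B_2(P_v))}\le\eta$;
\item a vector $f_{vw}=-f_{wv}$ for each oriented edge, with $0<|f_{vw}|\le\eta$, such that the directions $n_{vw}=f_{vw}/|f_{vw}|$ issuing from a vertex make angles at least $\pi/3$.
\end{itemize}
No relation among the sizes $|f_{vw}|$ is assumed. In this section $o(\cdot)$ refers to $\eta\to0$, uniformly in $\G$ and in the data.

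\begin{Theorem}\label{T:glue}
For small $\eta$ there are vectors $d_{vw}=-d_{wv}$, $F_{vw}=-F_{wv}$ and $Q_v$, continuous in the data, with
\begin{equation}\label{asym}
d_{vw}=2n_{vw}+o(1),\quad F_{vw}=f_{vw}+o(|f_{vw}|),\quad\pi Q_v=\int_{B_1(P_v)}\nabla H+o\Big(\sup_{B_2(P_v)}|\nabla H|\Big),
\end{equation}
and with the following properties. Suppose that $P_w-P_v=d_{vw}$ on every edge, and set $b_v=Q_v+\sum_wF_{vw}$.
\begin{itemize}
\item[(i)] If the rotations generated by $Z\in\mathfrak{so}(3)$ preserve $H$, then $|\sum_vb_v\cdot ZP_v|\le C|Z|\sum_v|b_v|$.
\item[(ii)] Let all $b_v$ vanish, let $|P_v-P_w|\ge2+c$ for distinct non-adjacent vertices, and let $\eta$ be small in terms of $c>0$. Then there is an embedded $H$-surface at Hausdorff distance $o(1)$ from $\bigcup\partial B_1(P_v)$, with area at most $C$ per vertex. It is isotopic to the boundary of a regular neighborhood of the graph with straight edges $P_vP_w$.
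\end{itemize}
\end{Theorem}

\Proof
\textbf{Step 1. The blocks.} For a vertex $v$, start from the unit sphere. Near each point $n_{vw}$ replace it by half of the unduloid neck of size $|f_{vw}|$, with axis $\R n_{vw}$ and waist centered at $n_{vw}$. In the zone $1/10\le x\le1/5$, where $x$ is the distance from the axis, interpolate between the two graphs with a fixed cut-off. Call $S_v$ the resulting block. Its mean curvature is $1$ outside the interpolation zones, and $1+o(1)$ in every $C^k$ inside them. Identifying corresponding waists we get an abstract closed surface $S$ with normal $N$.

Let $\chi_{vw}$ be a fixed cut-off on the half-neck of $S_v$ directed to $w$, equal to $1$ for $x\le1/20$ and to $0$ for $x\ge1/15$. Set $\psi_v=1-\sum_w\chi_{vw}$. The unknowns are a function $\varphi$ on $S$, normalized on each neck, and vectors $\zeta_{vw},\lambda_v\in\R^3$. Put
$$
X_v=P_v+\mathrm{id}+\sum_w\chi_{vw}\zeta_{vw}+\varphi N\quad\text{on }S_v.
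$$
This map extends across each waist, where it differs from $X_w$ by a translation. Hence the mean curvature $\mathfrak M(\varphi,\zeta)$ is well defined on $S$. Let $\widetilde H=H(X_v)$ on $S_v$, except in the zones $|t|\le1$ of the necks, where we interpolate between $H(X_v)$ and $H(X_w)$ by a cut-off in $t$. We shall solve
\begin{equation}\label{proj}
\mathfrak M(\varphi,\zeta)=\widetilde H+\psi_v\,\lambda_v\cdot N\quad\text{on each }S_v.
\end{equation}
We measure $\varphi$ by the supremum of $x^{-7/4}\|\varphi\|_{C^{2,1/2}}$, and a right-hand side $g$ by the supremum of $x^{1/4}\|g\|_{C^{0,1/2}}$, over the bands of unit width in the coordinates $(t,\theta)$. Away from the necks we use ordinary H\"older norms. For $\zeta$ and $\lambda$ we use the supremum norm.

\step{Step 2. The linearized problem.} With $\mathfrak L=\Delta+|\II|^2$, the linear part of (\ref{proj}), leaving $\widetilde H$ aside, is $-\frac12\mathfrak A$, where
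$$
\mathfrak A(\varphi,\zeta,\lambda)=\mathfrak L\Big(\varphi+\sum_w\chi_{vw}\zeta_{vw}\cdot N\Big)+2\psi_v\lambda_v\cdot N.
$$
Let $g$ have norm $1$. Solve $\mathfrak L\varphi_1=g$ on each neck by Lemma \ref{L:neck}(i), and multiply $\varphi_1$ by the cut-offs $\chi$. By Schauder estimates, $\chi\varphi_1$ has bounded norm, and $g'=g-\mathfrak L(\chi\varphi_1)$ is bounded and vanishes for $x\le1/20$.

Identify the part of $S_v$ outside the zones $x<\sqrt\eta$ with a part of the sphere, keeping $(x,\theta)$ fixed. Choose $\lambda_v$ so that $g'-2\psi_v\lambda_v\cdot N$ is orthogonal on $\S^2$ to the linear functions. Solve $(\Delta_{\S^2}+2)u=g'-2\psi_v\lambda_v\cdot N$ with $u$ orthogonal to them. Then $u$ is smooth near $n_{vw}$. Choose $\zeta_{vw}$ so that $u-\zeta_{vw}\cdot N$ vanishes there with its gradient. The function $u-\sum\chi_{vw}\zeta_{vw}\cdot N$ is $O(x^2)$, together with its derivatives in $(\log x,\theta)$. Cut it off in $\sqrt\eta\le x\le2\sqrt\eta$ and carry it to $S_v$, obtaining $\varphi_2$.

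Then $\mathfrak A(\chi\varphi_1+\varphi_2,\zeta,\lambda)-g$ has norm $o(1)$. Indeed, the last cut-off produces a bounded term where the weight is $O(\eta^{1/8})$. Moreover $z'/x=x+\bar a/x$, so for $x\ge\sqrt\eta$ the coefficients of $x^2\mathfrak L$ in $(\log x,\theta)$ differ by $o(1)$ from those on the sphere. A Neumann series now gives a uniformly bounded right inverse of $\mathfrak A$.

\step{Step 3. The nonlinear problem.} After a dilation by $1/x$, each band has uniformly bounded geometry and the normal displacement has size $x^{3/4}\|\varphi\|$. So for $x\le1/20$, where $\zeta$ has no effect on $\mathfrak M$, the superlinear part of $\mathfrak M$ is $O(x^{1/2}\|\varphi\|^2)$, with the corresponding Lipschitz bound. Elsewhere the geometry is bounded and the superlinear part is quadratic in $(\varphi,\zeta)$. The term $\widetilde H-1$ has norm and Lipschitz constant $O(\eta)$. The contraction principle gives a solution of (\ref{proj}) of norm $o(1)$. For nearby data the surfaces $S$ can be identified by a smooth family of diffeomorphisms, and all the operations above are continuous in the data. Hence so is the solution.

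On a neck, $\widetilde H-1$ is the sum of a function of $t$ of size $O(\eta)$ and of a term $O(\eta x)$. Therefore Lemma \ref{L:neck}(ii) improves the estimate to $|\varphi|=o(1)x^2$. The axial component of $N$ has size $|x'|/x\le\min\{1,|t|\}$, while $|z|\ge cx^2\min\{1,|t|\}$. So each waist remains planar, and the rest of $X_v(S_v)$ lies strictly on one side of its plane. For $x\le1/20$ each meridian stays in its open half-plane and its tangent turns by $o(1)$, so it remains simple. The rest of the block is $C^1$-close to the sphere.

Thus $X_v(S_v)$ is embedded, and remains so as $(\varphi,\zeta)$ is scaled to zero. Together with the flat discs spanning its waists, it bounds a topological ball $\Omega_v$ lying between $B_{1-o(1)}(P_v)$ and $B_{1+o(1)}(P_v)$.

\step{Step 4. Conclusion.} Set $d_{vw}=2n_{vw}+\zeta_{vw}-\zeta_{wv}$ and $Q_v=Q(\Omega_v)$. For one orientation of each edge let $F_{vw}$ be the flux of $\Omega_v$ through the corresponding disc, and put $F_{wv}=-F_{vw}$. The waist has length $2\pi|f_{vw}|(1+o(1))$ and conormal $n_{vw}+o(1)$, so (\ref{asym}) holds.

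If $P_w-P_v=d_{vw}$ on every edge, the blocks form a closed immersed surface on which $\widetilde H=H$. By (\ref{balance}) and (\ref{proj}), $-b_v$ is the image of $\lambda_v$ under a uniformly positive definite matrix. Hence $|\mathfrak M-H|\le C|b_v|$ on the block. In case (i), the divergence theorem shows that $\mathfrak M\,ZX\cdot N$ and $H\,ZX\cdot N$ have zero integral over the surface. Since $ZX=ZP_v+O(|Z|)$ on the block, (i) follows from (\ref{balance}). In case (ii) we have $\mathfrak M=H$. Adjacent balls $\Omega_v$ meet exactly in their common disc and the others are disjoint, which gives the claim.
\qed

\section{The reduced problem}\label{S:red}

Fix a small $\ell$. Let $\Gamma$ be a finite connected graph with all vertices of degree $3$, or a loop with one vertex. Its edges are identified with compact intervals. Let $u_0,u_1>0$ and $u_2\ge0$ be continuous on each edge. A \emph{network} with coefficients $u=(u_0,u_1,u_2)$ consists of a continuous map $p\colon\Gamma\to\{\rho>1/2\}$ and of a nowhere zero vector function $F$ on each edge, such that
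\begin{equation}\label{net}
p'=u_0\frac F{|F|},\qquad F'=-u_1\nabla W(p)-u_2\nabla V(p),\qquad\sum\pm F=0\ \text{at each vertex}.
\end{equation}
The sign is $+$ at the initial point of an edge and $-$ at its final point. We write $F=Te$, where $T=|F|$ is the \emph{tension}. The network is \emph{admissible} if:
\begin{itemize}
\item[(a)] $3/4<\rho(p)<5/4$, and the tangent lines of $p$ lie in $\{\rho>1/2\}$;
\item[(b)] the edges at a vertex make angles larger than $\pi/3$ with each other, and both $e$ and $-e$ make angles larger than $\pi/3$ with $\nabla W(p)$ and with $\nabla V(p)$;
\item[(c)] $u_2$ is supported in a finite union $\Gamma'$ of closed arcs containing no vertex, and the map $(s,\sigma)\mapsto q(p(s),\sigma)$ is an immersion on $\Gamma'\times[0,1]$ and is injective on $(\Gamma\times\{0\})\cup(\Gamma'\times[0,1])$.
\end{itemize}
The map in (c) is then bi-Lipschitz, and remains so under perturbations of $p$ of small Lipschitz norm. A \emph{Jacobi field} $(\delta p,\delta F)$ is a solution of the linearization of (\ref{net}) with $u$ fixed. The fields $(Zp,ZF)$, with $Z$ in the Lie algebra $\mathfrak g$ of $G$, are called \emph{trivial}. The network is \emph{non-degenerate} if it has no other Jacobi fields.

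\begin{Theorem}\label{T:red}
Assume $(H_1)$--$(H_2)$, and let $(p^0,F^0)$ be an admissible non-degenerate network. Then the conclusion of Theorem \ref{T:main} holds when $\mathcal B$ is a regular neighborhood of $p^0(\Gamma)$.
\end{Theorem}

\Proof
Reparametrize so that $u_0=1$. We shall fix a small $r>0$, then a large $K$, and then let $R\to\infty$. Here $o(1)$ refers to the last limit.

\step{Step 1. A perturbed string equation.} Given $\alpha,\beta\in L^\infty(\Gamma,\R^3)$ and a vector $\vartheta$ at each vertex, we look for Lipschitz functions $p,E$ and for $Z\in\mathfrak g$ such that
\begin{equation}\label{pert}
\begin{gathered}
p'=\frac{E+\beta}{|E+\beta|}+\alpha,\qquad E'=-u_1\nabla W(p)-u_2\nabla V(p)-Zp^0,\\
\sum\pm E=\vartheta\ \text{at each vertex},\qquad\int_\Gamma(p-p^0)\cdot\widetilde Zp^0=0\quad\forall\widetilde Z\in\mathfrak g.
\end{gathered}
\end{equation}
The linearization at $(p^0,F^0,0)$ is Fredholm of index zero. For an element $(\delta p,\delta E,Z)$ of its kernel, the function $\delta E\cdot Zp^0+F^0\cdot Z\delta p$ has derivative $-|Zp^0|^2$, and its boundary values cancel at the vertices. So $Z=0$, and non-degeneracy and the last condition give $(\delta p,\delta E)=0$. Thus, for $|\alpha|,|\beta|,|\vartheta|\le r$, problem (\ref{pert}) has a solution $Cr$-close to $(p^0,F^0,0)$ in Lipschitz norm, continuous in $(\alpha,\beta,\vartheta)$.

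\step{Step 2. The graph $\G$.} Let $h=2/R$. Divide each edge $[0,L]$ of $\Gamma$ into $\lfloor L/h\rfloor$ cells of equal length $h'$, by nodes $s_j$. This subdivision is the \emph{core} of $\G$. We attach to it paths of two kinds.
\begin{itemize}
\item For each point where $\int_0^su_2$ first reaches a positive multiple of $\ell/K$, the nearest node carries a \emph{long pendant} with $\lfloor\ell/h\rfloor$ vertices.
\item Each node $s_j$ with $j$ even, and at least $\sqrt R$ steps away from the long pendants and from the vertices of $\Gamma$, carries a \emph{short pendant} with $\lfloor2Ku_1(s_j)\rfloor+\iota_j$ vertices. Here $\iota_j\in\{1,2\}$ is arbitrary.
\end{itemize}
Put $g=\frac43R^{-\gamma-1}$ and $\Theta=gK/h$. All the data below satisfy $|f_{vw}|\le C\Theta\to0$ and $R/2\le\rho(P_v)\le2R$. By (\ref{asym}) and $(H_1)$ there is $\delta=\delta(R)\to0$ such that, for all such data,
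\begin{equation}\label{delta}
|d_{vw}-2n_{vw}|\le\delta,\qquad|F_{vw}-f_{vw}|\le\tfrac\delta2|f_{vw}|,\qquad|Q_v/g-\nabla W(P_v/R)|\le\delta.
\end{equation}

\step{Step 3. A fixed point problem.} The unknowns are the following vectors, which range in a product of closed balls:
\begin{itemize}
\item $\alpha_j,\beta_j$ for each cell $[s_j,s_{j+1}]$ and $\vartheta$ for each vertex of $\Gamma$, of norm at most $r$;
\item $\tilde\alpha_i$ and $\omega_i$ for the $i$-th vertex of each pendant, of norm at most $3\delta$;
\item $\theta$ for each edge of $\G$, of norm at most $\delta$.
\end{itemize}
They determine data for Theorem \ref{T:glue} as follows. Solve (\ref{pert}) with the step functions $\alpha,\beta$. Place the node $s_j$ at $Rp(s_j)$, and assign the vector $\Phi_j=\Theta(E(s_j)+\beta_j)$ to the edge from $s_j$ to $s_{j+1}$. On a pendant with $k$ vertices attached at $q_0=p(s_j)$, solve
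$$
q_i=q_{i-1}+h\Big(\frac{\tilde\Phi_i}{|\tilde\Phi_i|}+\tilde\alpha_i\Big),\qquad\tilde\Phi_i=g\sum_{m=i}^k\big(\nabla W(q_m)+\omega_m\big),\qquad1\le i\le k.
$$
Place its vertices at $Rq_i$ and assign $\tilde\Phi_i$ to the edge from $i-1$ to $i$. As in Lemma \ref{L:chain}, this system is a contraction, because $kh\le\ell$. For a short pendant all directions are $\nu(q_0)+o(1)$, and $\tilde\Phi_1=gk(\nabla W(q_0)+o(1))$. For a long one the points $q(q_0,i/k)$ solve the fixed point equation up to $o(1)$. So positions and directions are within $o(1)$ of those of the hanging chain, and $\tilde\Phi_1=gk(\nabla V(q_0)+o(1))$. On an edge with assigned vector $\Phi$ we take $f=\Phi+|\Phi|\theta$. By (b), these are valid data if $r$ is small.

Let $d,F,Q$ be given by Theorem \ref{T:glue}. Let $\Lambda_j$ be the vector $Q$ of the node $s_j$, plus the vector $\tilde\Phi_1$ of its pendant if it has one. We define new values of the unknowns by
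\begin{gather*}
\theta^*=\frac{f-F}{|\Phi|},\qquad\omega_i^*=\frac{Q_i}g-\nabla W(q_i),\qquad\tilde\alpha_i^*=\frac{d_{i-1,i}}2-\frac{\tilde\Phi_i}{|\tilde\Phi_i|},\\
\alpha_j^*=\frac1{h'}\Big(\frac{d_{j,j+1}}R-\int_{s_j}^{s_{j+1}}\frac{E+\beta_j}{|E+\beta_j|}\Big),\qquad
\beta_j^*=E(0)-E(s_j)-\sum_{i=1}^j\Big(\frac{\Lambda_i}\Theta+h'Zp^0(s_i)\Big),\\
\vartheta^*=\sum\pm E-\sum\pm\big(E(s_j)+\beta_j^*\big)-\frac{Q_v}\Theta.
\end{gather*}
In the last formula the first sum is taken at the vertex $v$ of $\Gamma$, and the second over the cells adjacent to it.

By (\ref{delta}), $\theta^*,\omega^*,\tilde\alpha^*$ lie in their balls, and $\alpha^*=o(1)$. A short pendant contributes $2h(u_1\nabla W+O(1/K))$ to $\Lambda_i/\Theta$, a long one contributes $(\ell/K)(\nabla V+o(1))$, and the node itself $O(h/K)$. Since $p$ is uniformly Lipschitz,
$$
\sum_{i=1}^j\frac{\Lambda_i}\Theta=\int_0^{s_j}\big(u_1\nabla W(p)+u_2\nabla V(p)\big)+O(1/K)+o(1).
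$$
Comparing with (\ref{pert}) we get $|\beta^*|+|\vartheta^*|\le C/K+o(1)\le r$. Brouwer's theorem gives a fixed point.

At the fixed point, $P_w-P_v=d_{vw}$ and $F_{vw}$ equals the assigned vector, on every edge. Moreover $b_v=0$ on the pendants and at the vertices of $\Gamma$, while $b_v=-\Theta h'Zp^0(s_j)$ at the other nodes. By $(H_2)$ and Theorem \ref{T:glue}(i), $cR|Z|^2\le C|Z|^2$. Hence $Z=0$ and all $b_v$ vanish.

\step{Step 4. Embeddedness.} We claim that non-adjacent vertices are at distance at least $2+c$. Otherwise take offending pairs along a sequence $R\to\infty$ for which $p$ converges uniformly. The limit is $Cr$-close to $p^0$ in Lipschitz norm. By (c), together with the finitely many chains hanging from it, it forms an embedded graph. So after scaling by $1/R$ the two vertices tend to the same point of this graph.

Near that point, $\G$ without its short pendants consists of at most three paths issuing from one vertex. Along each path the vectors $(P_w-P_v)/2$ are $Cr$-close to a fixed unit vector. By (b) these unit vectors make angles at least $\alpha_0>\pi/3$, with $\alpha_0$ independent of $r$. The same is true of a short pendant together with the path carrying it. Two vertices joined by $j\ge2$ edges in such a configuration are at distance at least $j(2\sin(\alpha_0/2)-Cr)\ge2+c$. Two short pendants on the same path have bounded length, are parallel up to $o(1)$, and are attached $j\ge2$ edges apart. Their distance is thus at least $2j(\sin(\pi/3)-Cr)>3$. Finally, a short pendant is at least $\sqrt R$ edges away from a junction of three paths, hence far from the other two paths and from their pendants. This proves the claim.

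Theorem \ref{T:glue}(ii) now gives an embedded $H$-surface. It has the required isotopy class, because the core is isotopic to $p^0(\Gamma)$ and the pendants do not affect regular neighborhoods. Its area is $O(R)$, since $\G$ has $O(R)$ vertices.

\step{Step 5. Counting.} All estimates are uniform in the choice of the $\iota_j$, and there are at least $2^{cR}$ choices. A congruence between two of our surfaces matches their centers $P_v$ up to $o(1)$. By Step 4 it induces an isomorphism of the graphs $\G$, which preserves the core. Since the core has $O(R)$ automorphisms, there are at least $2^{cR}/O(R)$ congruence classes.
\qed

\section{The variational argument}\label{S:var}

Networks are the critical points of
$$
\mathcal E(p,F)=\int_\Gamma\big(F\cdot p'-u_0|F|-u_1W(p)-u_2V(p)\big)\,ds.
$$
We call a network \emph{regular} if every Jacobi field satisfying
\begin{equation}\label{abn}
\delta T=0\ \text{ and }\ \delta W=0\ \text{ on }\Gamma,\qquad\delta V=0\ \text{ where }u_2>0
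\end{equation}
is trivial. Here $\delta W=\nabla W(p)\cdot\delta p$, and so on. This is a transversality condition with respect to the coefficients. By itself, Sard's theorem would not exclude that most nearby coefficients admit no network at all. The next result rules this out.

\begin{Theorem}\label{T:nondeg}
Every admissible regular network whose coefficients $\bar u$ are smooth on each edge is a $C^1$ limit of admissible non-degenerate networks.
\end{Theorem}

\Proof
Consider coefficients $u_i=v_i\bar u_i$, with $v=(v_0,v_1,v_2)$ continuous on each edge and close to $(1,1,1)$. All networks in a small neighborhood of the given one are admissible and regular. Choose among them one for which the dimension $k$ of the space of Jacobi fields modulo trivial ones is least. We assume $k>0$ and seek a contradiction.

\step{Step 1. An affine family.} Perform the Lyapunov--Schmidt reduction of $\mathcal E$ at this network, in a slice transversal to its $G$-orbit. We obtain a smooth function $\Psi(z,v)$, with $z$ near $0$ in $\R^k$, whose critical points in $z$ correspond to networks. At such points, $\ker\partial_z^2\Psi$ represents the Jacobi fields modulo trivial ones, and $-\partial_v\Psi$ is the functional with density $(\bar u_0T,\bar u_1W(p),\bar u_2V(p))$.

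By regularity, $z\mapsto\partial_v\Psi$ is an immersion. Equivalently, $\partial_v\partial_z\Psi$ is onto $\R^k$. Split $v=v'+v''$, where $v''$ ranges in a $k$-dimensional space of smooth functions on which this map is invertible. Then $\{\partial_z\Psi=0\}$ is a graph $v''=\phi(z,v')$. By the minimality of $k$ we have $\partial_z^2\Psi=0$ on it, so $\phi$ does not depend on $z$. Thus there is a submanifold $\mathcal S$ of codimension $k$ such that, for $v\in\mathcal S$, every small $z$ is critical.

In particular $\Psi(z,\cdot)=\Psi(0,\cdot)$ on $\mathcal S$. So the immersion $z\mapsto\partial_v\Psi(z,v)-\partial_v\Psi(0,v)$ takes values in the $k$-dimensional conormal space of $\mathcal S$ at $v$, and is a local diffeomorphism into it. Taking the preimage of a line, we get for each $v\in\mathcal S$ a smooth family of networks $(p_\lambda,F_\lambda)$, all with the same coefficients, such that
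\begin{equation}\label{affine}
\lambda\mapsto\big(T_\lambda,\,W(p_\lambda),\,\bar u_2V(p_\lambda)\big)\quad\text{is affine and not constant.}
\end{equation}

\step{Step 2. Rough coefficients.} Fix disjoint countable dense subsets $D_1,D_2$ of the open edges. We choose $v\in\mathcal S$ so that $v_0$ is smooth and, for $i=1,2$, $v_i$ fails to be differentiable exactly on $D_i$. To do so, add to a smooth approximation a small convex function with corners on $D_i$, and then correct the component $v''$, which is smooth.

Let either $Y=W$ and $I$ be an open edge, or $Y=V$ and $I$ be a component of $\{\bar u_2>0\}$. Call a smooth function $K(p,F)$ \emph{affine} if $\partial_\lambda^2K(p_\lambda(s),F_\lambda(s))=0$ for all $s\in I$ and all small $\lambda$. Differentiating this identity in $s$ gives
$$
v_0\bar u_0\,\partial_\lambda^2(e\cdot\partial_pK)-v_1\bar u_1\,\partial_\lambda^2(\nabla W\cdot\partial_FK)-v_2\bar u_2\,\partial_\lambda^2(\nabla V\cdot\partial_FK)=0.
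$$
The factors multiplying the $v_i$ are $C^1$ in $s$. For $i=1,2$ the factor of $v_i$ must vanish on $D_i$, since otherwise $v_i$ would be differentiable at a point of $D_i$. So all three factors vanish on $I$. Hence the class of affine functions is stable under $e\cdot\partial_p$ and $\nabla Y\cdot\partial_F$. It contains $|F|$, and therefore all the Taylor coefficients in $(t,r)$ of
$$
|F+t\nabla Y(p+re)|.
$$
By analyticity this function is itself affine in $\lambda$, for small $t$ and $r$.

\step{Step 3. Rigidity.} Fix $s$ and a small $r$, and write this function as $K_0(t)+\lambda K_1(t)$. Its square is a polynomial of degree at most two in $t$, hence so are $K_0^2$, $K_0K_1$ and $K_1^2$. By (b), $F$ and $\nabla Y$ are independent, so $K_0^2$ has two distinct complex roots. It divides $(K_0K_1)^2$, so it divides $K_0K_1$. Thus $K_1=cK_0$ with $c$ independent of $t$. Writing $\delta=\partial_\lambda|_{\lambda=0}$ and taking $t=0$, we see that $c=\delta T/T$ depends only on $s$. Differentiation at $t=0$ yields
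\begin{equation}\label{gram}
\delta\big[e\cdot\nabla Y(p+re)\big]=c\,e\cdot\nabla Y(p+re).
\end{equation}
So $\delta[Y(p+re)]-cY(p+re)$ does not depend on $r$ for small $r$. By (a) it is analytic in $r\in\R$, and it tends to $0$ as $r\to\infty$. Hence $\delta W=cW$ on $\Gamma$, and $\delta V=cV$ where $u_2>0$.

By (\ref{gram}) at $r=0$ we also have $(\delta W)'=cW'$. Therefore the continuous function $c=\delta W/W$ is constant on $\Gamma$. Finally, since $\delta p'$ is orthogonal to $F$,
$$
c\int_\Gamma(u_1W+u_2V)=\int_\Gamma(u_1\delta W+u_2\delta V)=-\int_\Gamma F'\cdot\delta p=\int_\Gamma F\cdot\delta p'=0.
$$
As $W,V<0$, we get $c=0$, against (\ref{affine}).
\qed

\section{Networks of prescribed isotopy class}\label{S:net}

\begin{Theorem}\label{T:net}
Assume $(H_0)$ with $A$ not constant. For all small $\ell$, every handlebody of positive genus in $\R^3$ is isotopic to a regular neighborhood of an admissible regular network with coefficients smooth on each edge.
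\end{Theorem}

Here $G$ is trivial or is a circle group. In the second case we say that $A$ is \emph{axial}, and we denote by $Z$ a generator of $\mathfrak g$. Then $F\cdot Zp$ is constant along any solution of the differential equations in (\ref{net}).

Using arclength and writing $u_1=T\beta$, $u_2=T\eps$, these equations become
\begin{equation}\label{ode}
p'=e,\qquad e'=-(\beta\nabla W+\eps\nabla V)^\perp,\qquad(\log T)'=-e\cdot(\beta\nabla W+\eps\nabla V),
\end{equation}
where $\perp$ is the projection orthogonal to $e$. For a curve on $M$, let $n=\nu\wedge e$, let $k=e'\cdot n$ be its geodesic curvature and $\kappa>0$ its normal curvature. Then (\ref{ode}) reads
\begin{equation}\label{onM}
k=-\eps\,\partial_nV,\qquad(\log T)'=-\eps\,\partial_eV,\qquad\beta|\nabla W|=\kappa-\eps\,\partial_\nu V.
\end{equation}
The last equation defines $\beta$. Fix $\eps_*>0$, independent of $\ell$, such that $\beta>0$ whenever $0\le\eps\le2\eps_*$. For constant $\eps=\eps_0$, the solutions are the geodesics of the metric $\exp(-2\eps_0V)g_M$, with $T$ proportional to $\exp(-\eps_0V)$. We call them \emph{$\eps_0$-geodesics}.

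A \emph{shadow} is a finite family of smooth closed curves on $M$ solving (\ref{onM}) with a smooth $\eps\in(0,\eps_*)$ and with periodic tension. Periodicity means that $\mathcal J:=\int\eps\,dV$ vanishes on each curve.

If $\partial_nV\ne0$ along an arc solving (\ref{onM}) with $0<\eps<\eps_*$, then every $C^2$-close arc is again such a solution, with $\eps=-k/\partial_nV$. So $\mathcal J$ becomes a functional on arcs. We call an embedded arc of this kind \emph{good} if either $A$ is axial, or the first variation of $\mathcal J$ has nowhere vanishing density along it. This density depends only on position, direction and curvature (see the next proof), so goodness is $C^2$-open. In the axial case $e\cdot Zp\ne0$ on a good arc. We describe arcs near a good arc as graphs $y(x)$ in local coordinates on $M$.

\begin{Lemma}\label{L:good}
For small $\ell$ there is a good arc which is an $\eps_0$-geodesic, for some $\eps_0\in(0,\eps_*)$. In the axial case its direction can be taken arbitrarily close to that of $Zp$.
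\end{Lemma}

\Proof
On $M$ we have $|\nabla W|=\gamma/(p\cdot\nu)$. The support function $p\cdot\nu$ is not constant, because $M$ is not a sphere centered at $0$. By (\ref{expV}), $V$ is not constant on $M$ for small $\ell$. This settles the axial case.

Let $G$ be trivial. Where the gradient of $V|_M$ does not vanish, take a positive orthonormal frame $n_1,n_2$ with $n_2$ along this gradient. Put $\omega_i=\nabla_{n_i}n_1\cdot n_2$ and $e=\cos\theta\,n_1+\sin\theta\,n_2$. Then $k=\theta'+\omega_1\cos\theta+\omega_2\sin\theta$ and, up to boundary terms,
$$
\mathcal J=-\int k\tan\theta\,ds=-\int\Big(\omega_1\sin\theta+\omega_2\frac{\sin^2\theta}{\cos\theta}\Big)ds.
$$
The density of the first variation of $\int L(p,\theta)\,ds$ is $-(L+L_{\theta\theta})k$ plus a function of $(p,\theta)$. For $\mathcal J$ the coefficient of $k$ is $2\omega_2/\cos^3\theta$.

Suppose that no $\eps_0$-geodesic arc is good, for any $\eps_0$. Then for each $(p,\theta)$ with $\cos\theta\neq0$ the density vanishes for an interval of values of $k$. Hence $\omega_2=0$, and the one-form $\omega_1n_2^\flat$ is closed. Write it locally as $-d\log\phi$. Then
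$$
\nabla_e(\phi n_1)\cdot e=-\phi\omega_1\sin\theta\cos\theta+\phi\omega_1\cos\theta\sin\theta=0,
$$
so $\phi n_1$ is a local Killing field of $M$ preserving $V$. On a simply connected analytic Riemannian manifold, local Killing fields extend globally \cite{No}. The extension preserves $V$ by analyticity.

If this happens along a sequence $\ell\to0$, we normalize the Killing fields and pass to the limit. By (\ref{expV}) we get a nonzero Killing field preserving $p\cdot\nu$. Isometries of a closed surface of positive curvature are restrictions of Euclidean isometries \cite{CV}. So this field has the form $\xi\wedge(p-o)$, with $\xi\ne0$. It preserves $(p-o)\cdot\nu$, hence $o\cdot\nu$. This means that $o\cdot(\xi\wedge\nu)=0$ for all $\nu\in\S^2$. So the axis passes through the origin, and $G$ is not trivial, a contradiction.
\qed

\begin{Lemma}\label{L:join}
Let $(p,F)$ be a good arc, parametrized by $x\in[0,1]$. Let $(\tilde p,\tilde F)$ be a smooth solution of (\ref{onM}) on a fixed neighborhood of $x=0$, which is $\delta$-close to $(p,F)$ in $C^2$, with $\delta$ small. In the axial case suppose that $\tilde F\cdot Z\tilde p=F\cdot Zp$. Then there is a good arc, $O(\delta)$-close to the given one in $C^2$, which together with its tension equals $(\tilde p,\tilde F)$ near $x=0$ and $(p,F)$ near $x=1$.
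\end{Lemma}

\Proof
Interpolate between the two graphs with a cut-off. In the axial case the final tension is the right one, because $Te\cdot Zp$ is conserved. Otherwise it is off by $O(\delta)$. We correct it by adding to the graph a multiple of a nonnegative bump function, along which $\mathcal J$ has nonzero derivative.
\qed

\begin{Lemma}\label{L:transv}
Suppose that a shadow is covered by finitely many arcs of two kinds: open arcs of $\eps_0$-geodesics, with no tangencies with themselves or with each other, and closed good arcs with disjoint parameter intervals. Then an arbitrarily small perturbation, supported in the interior of the good arcs, gives a shadow with only transversal self-intersections.
\end{Lemma}

\Proof
On each good arc take an open interval $J$, relatively compact in its interior, whose complement lies in the geodesic arcs. Perturb the graph by $t_0\psi_0+t_1\psi_1+t_2\psi_2$, where $\psi_0>0$ on $J$ and $\psi_0=0$ elsewhere, and $\psi_1,\psi_2\ge0$ are bumps with disjoint supports in $J$. If $G$ is trivial, restrict $(t_0,t_1,t_2)$ to the surface on which $\mathcal J$ keeps its value. Its tangent plane contains variations $\psi_0+c_1\psi_1$ and $\psi_0+c_2\psi_2$, and at each point of $J$ one of them is nonzero. So every point of $J$ can be moved transversally to the arc. The parametric transversality theorem gives the claim.
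\qed

\noindent\emph{Proof of Theorem \ref{T:net}.}
\textbf{Step 1. An unknotted guide.} By Poincar\'e's theorem the recurrent vectors of a geodesic flow on $M$ are dense. So we may assume that the arc $\{y=0,\ 0\le x\le1\}$ of Lemma \ref{L:good} lies on a recurrent $\eps_0$-geodesic. If this geodesic is periodic, let $\mathcal C$ be the primitive closed geodesic. If not, it has no self-tangency. In that case follow it from $x=1$ until it returns to $x=0$ with $(y,y')$ very small, close it up by Lemma \ref{L:join}, and apply Lemma \ref{L:transv}. Either way we get a shadow $\mathcal C$ with one component and transversal self-intersections. It consists of a good arc $y=y_0(x)$, geodesic near its ends, and of an outer geodesic arc.

Choose a closed interval $I_0\subset(0,1)$ over which $\mathcal C$ has no multiple point. Choose a smooth function $h_0$ along $\mathcal C$ which vanishes over $I_0$, then decreases strictly, and climbs back to $0$ on a short arc without multiple points just before $I_0$. For small $t>0$ the curve $(1+th_0)\mathcal C$ is embedded. Its radial projection is a descending diagram, so it is a trivial knot. Lateral displacement in $M$ and displacement in $\rho$ give a framing of it.

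\step{Step 2. The braid.} A handlebody of genus $g$ has a spine formed by a chain of $g$ circles, consecutive ones meeting at one point. This spine can be regarded as a singular link, that is, a link with finitely many transversal double points. Every singular link is isotopic to a closed singular braid \cite{Bi}. Replace each double point by two parallel strands joined by a short arc, which we call a \emph{rung}. This does not change the regular neighborhood. Add full twists to compensate for the framing of Step 1.

Represent the resulting braid, with $m$ strands, by smooth functions $(d_j(x),h_j(x))$ on $I_0$, constant near the ends, where they form the set $\{(j,j):1\le j\le m\}$. We arrange that $I_0$ contains \emph{flat} intervals, on which all $h_j$ vanish and the $d_j$ are distinct constants. There is one flat interval for each rung, which joins two neighboring strands there, and one extra flat interval.

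For small $\delta$, start $m$ $\eps_0$-geodesics at $x=1$ with $y=j\delta$, $y'=0$, and follow them along the outer arc up to $x=0$. They have no tangencies. Indeed, the outer arc, slightly extended, lifts to an embedded orbit in the projective tangent bundle, and the initial data lie on a transversal to it. Complete these geodesics by graphs $y_0+O(\delta)$ over $[0,1]$ which equal $y_0+\delta d_j$ over $I_0$, connecting the $j$-th geodesic with the position $(j,j)$ at both ends of $I_0$.

On each of the resulting closed curves $\mathcal J=O(\delta)$, and $\mathcal J=0$ in the axial case. If $G$ is trivial, we make $\mathcal J$ vanish by bumps of size $O(\delta)$ outside $I_0$. By Lemma \ref{L:transv} we get a shadow $\mathcal C'$ with transversal self-intersections.

Define $h=h_0+\delta h_j$ along $\mathcal C'$, where $h_0$ is extended to be constant in the lateral direction, and $h_j$ is extended by the constant $j$ along the $j$-th strand outside $I_0$. Outside $I_0$ the strands are separated by their heights, so their lateral positions there do not affect the isotopy class. Hence, for small $\delta$, the link $(1+th)\mathcal C'$ is embedded and, with its rungs, is a spine of the given handlebody up to isotopy. We realize the rungs as short geodesics of $M$, almost orthogonal to the strands and meeting $\mathcal C'$ only at their ends. In the axial case we take arcs of meridians, as the last statement of Lemma \ref{L:good} allows.

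\step{Step 3. Lifting the shadow.} Mark the parameters of the multiple points of $\mathcal C'$ and of the ends of the rungs. For small $\tau$, choose a smooth $\eps^\tau$ with $0\le\eps^\tau\le2\eps_*$ which vanishes within distance $\tau$ of the marks, equals $\eps$ beyond distance $4\tau$, and has the same integral as $\eps$ on each modified interval. Solve (\ref{ode}) with $\eps^\tau$, determining $\beta$ by the condition $(\rho\circ p)''=\tau^2h''$. On each component, start with the data of $\mathcal C'$ at the end of an arc over the extra flat interval, and go round once. The solution $p^\tau$ satisfies $\rho(p^\tau)=1+\tau^2h$.

For $Y=(p,e,\log T)$ the system has the form $Y'=X_0(Y)+\eps^\tau X_1(Y)+\tau^2h''X_2(Y)$, with smooth $X_i$, and $X_1$ has no $p$-component. The primitive $\varpi$ of $\eps^\tau-\eps$ is $O(\tau)$ and is supported in a set of measure $O(\tau)$. So $Y-\varpi X_1(Y)$ solves the system of $\mathcal C'$ up to an error $O(\tau^2)$ in $L^1$. By Gronwall's lemma, $p^\tau$ differs from $\mathcal C'$ by $O(\tau^2)$ in $C^0$ and by $O(\tau)$ in $C^1$. Outside the modified intervals the whole of $Y$ changes by $O(\tau^2)$. In particular $\beta>0$. Over the flat intervals $p^\tau$ lies on $M$, so we can close each component by Lemma \ref{L:join}. Move the rungs by $O(\tau^2)$, as geodesics or meridians, so that they end on the new strands.

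In the coordinates $(X/\rho,(\rho-1)/\tau^2)$ the new graph is $C^1$-close to the embedded graph formed by $(\mathcal C',h)$ and the rungs. So it is embedded and has the right isotopy class. Let $\Gamma'$ consist of the points of the strands at distance at least $\tau$ from the marks. Since $q$ embeds $M\times[0,1]$, the map in (c) is an embedding over every arc of a strand of some fixed small length. By transversality, if $s\in\Gamma'$ and $s'$ do not lie on a common arc of this kind, the corresponding points of $\mathcal C'$ or of the rungs are at distance at least $c\tau$. Then the chains hanging from these points are at distance at least $c'\tau$. This survives a displacement $O(\tau^2)$, so (c) holds.

\step{Step 4. Loading the rungs.} Fix $\tau$. Give each rung a small constant tension, with $\eps=0$, so that it solves (\ref{onM}). At each of its ends, change the vector $F$ of the outgoing strand so as to satisfy the vertex condition. Continue this strand on $M$ with the coefficient $\eps^\tau$ past the modified interval. Then rejoin the old strand, over the same flat interval, by Lemma \ref{L:join}. In the axial case this is possible because $F\cdot Zp=0$ on a meridian.

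We have obtained a network with smooth coefficients. For small tension of the rungs it still satisfies (c). It is almost tangent to the convex surface $M$, and its angles at the vertices are close to $\pi$ and $\pi/2$. So (a) and (b) hold too.

\step{Step 5. Regularity.} Take a Jacobi field satisfying (\ref{abn}). Every edge other than a rung contains a good arc. On it $\delta p$ is orthogonal to $\nabla W$ and $\nabla V$, so $\delta p=\phi n_1$ with $n_1$ as in Lemma \ref{L:good}, and $\delta F=T\delta p'$. The relation $\delta p'\cdot e=0$ is a first order linear equation for $\phi$, because $n_1\cdot e\ne0$. So these fields form a space of dimension at most one. In the axial case it is spanned by $(Zp,ZF)$.

If $G$ is trivial, perturb the good arc by a nonnegative bump, keeping the initial tension and the parameter $x$. Let $(\dot p,\dot F,\dot u)$ be the derivative of this family of solutions and of their coefficients. Since (\ref{net}) is Hamiltonian,
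$$
(\delta F\cdot\dot p-\delta p\cdot\dot F)'=\dot u_0\,\delta T+\dot u_1\,\delta W+\dot u_2\,\delta V=0.
$$
At the initial point $(\dot p,\dot F)=0$. At the final point $\dot p=0$ and $\dot F=-\dot{\mathcal J}F\ne0$. So $\delta p\cdot e=0$ there, and $\phi\equiv0$.

In both cases the Jacobi field coincides with a trivial one on each edge other than a rung. At a vertex, the two such edges carry the same trivial field, by continuity of $\delta p$ (in the axial case $Zp\ne0$ there). The vertex condition then gives the same Cauchy data on the rung. As $\Gamma$ is connected, the field is trivial.
\qed

\noindent\emph{Proof of Theorem \ref{T:main}.} If $A$ is not constant, combine Theorems \ref{T:net}, \ref{T:nondeg} and \ref{T:red}.

If $A$ is constant, take a great circle of $M$ with $u_0=1$, $u_1$ constant and $u_2=0$. This is an admissible network. Rescale so that its radius and its tension are $1$. Then $u_1D^2W=\mathrm{Id}-(\gamma+2)\nu\otimes\nu$ along it. For a Jacobi field $\delta p=y_1\nu+y_2e+y_3n$ the equations are
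$$
y_2'=-y_1,\qquad(\delta T+y_1)'=0,\qquad y_1''-\gamma y_1=\delta T,\qquad y_3''+y_3=0.
$$
So $y_1$ has zero mean and $y_1''+(1-\gamma)y_1$ is constant. Since $1-\gamma<1$, this forces $y_1=0$. What remains are the three rotations. Thus the circle is non-degenerate and Theorem \ref{T:red} applies.
\qed

\begin{Remark}\label{R:generic}
Theorem \ref{T:red} does not use analyticity. An admissible network without nonzero Jacobi fields persists under $C^\infty$-small changes of $A$, analytic functions with trivial $G$ are dense, and there are countably many isotopy classes. Hence, among the smooth negative $A$ for which $M$ is positively curved, those for which all handlebodies of positive genus occur, for every $H$ satisfying $(H_1)$, contain a residual set.
\end{Remark}

\section{The unknottedness property}\label{S:radial}

To prove Theorem \ref{T:radial} we consider a sequence of embedded $H$-tori $\Sigma=\partial\Omega$ with $R\to\infty$ and $\int_\Omega|X|^{-\gamma}=o(R)$. It suffices to show that they are unknotted along a subsequence. The index of the sequence is omitted. Looking at the point farthest from the origin, we see that $H$ is the mean curvature with respect to the outer normal.

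Let $H\pm k$, with $k\ge0$, be the principal curvatures. Let $l\le1/(H+k)$ be the length of the inner normal segment up to the cut locus. These segments cover $\Omega$, and almost every point lies on only one of them. In particular $|X|\ge R-2$ in $\Omega$, and
$$
w:=\int_\Omega|\nabla H|\to0.
$$
The volume swept by the segments has density $J=\int_0^l((1-tH)^2-t^2k^2)\,dt$ on $\Sigma$. For a set $P$ define the deficit
$$
\mathcal D(P)=\int_{\Sigma\cap P}\Big(\frac1{3H}-J\Big)=\int_{\Sigma\cap P}\Big(\frac{(1-lH)^3}{3H}+\frac{k^2l^3}3\Big)\ge0.
$$
It follows that $|\Omega|\le\area(\Sigma)$ and
\begin{equation}\label{areabd}
\area(\Sigma\cap P)\le4\mathcal D(P)+4|P+B_2|.
\end{equation}

We use the monotonicity formula and Allard's regularity theorem \cite{All}, together with three further facts about surfaces whose mean curvature is bounded in $C^1$.
\begin{itemize}
\item Bounds on the genus and on the area in a ball give a bound on $\int|\II|^2$ in a smaller ball \cite{Il}.
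\item If $\int|\II|^2$ is small in a ball of radius $r\le1$, then $r|\II|$ is small in the ball of radius $r/2$. This follows from the blow-up argument of \cite{CS}.
\item A complete, connected, embedded minimal surface with finite total curvature and two ends is a catenoid \cite{Sch}.
\end{itemize}

\begin{Lemma}\label{L:local}
Suppose that $x\in\Sigma$ and $\mathcal D(B_{20}(x))\to0$. Along a subsequence, $\Sigma-x$ converges in $B_{10}$ to a union of unit spheres bounding disjoint open balls. The convergence has multiplicity one and is $C^2$ away from the points of tangency. In a small ball about such a point, $\Sigma$ has two boundary curves and is one of the following:
\begin{itemize}
\item[(i)] a pair of discs converging in $C^2$;
\item[(ii)] a connected surface of genus one;
\item[(iii)] an annulus.
\end{itemize}
In case (iii) there are points $c$ and numbers $a\to0$ such that $(\Sigma-c)/a$ converges to a catenoid of waist radius $1$. Its axis is parallel to the line joining the two centers, and $\Omega$ lies on the side of the axis. The rest of the annulus consists of two graphs over the common tangent plane.
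\end{Lemma}

\Proof
By (\ref{areabd}) and the facts above, $\Sigma-x$ converges in $C^2$ in $B_{15}$ away from a finite set, with finitely many sheets. On each sheet $l\to1$ and $k\to0$ in measure. So its limit lies on a unit sphere, and compact subsets of the corresponding open ball eventually lie in $\Omega-x$. By continuation the limit is a union of such spheres. The balls are disjoint, since no sphere can enter one of them. The multiplicity is one, since of two sheets tending to the same sphere the outer one would have $l\to0$. By monotonicity and Allard's theorem, the convergence is $C^2$ except at points of tangency. It is also $C^2$ there if the two sheets lie in different local components. This gives the three cases.

In case (iii) the curvature blows up. Rescaling at its maximum points, we get a non-flat complete embedded minimal surface with finite total curvature and area ratios at most $2$. It must be a catenoid, with multiplicity one. Translate so that $c=0$. By Gauss--Bonnet, the annulus $\Sigma\cap B_r$ has
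$$
\int|\II|^2=\int(4H^2-2K_\Sigma)=8\pi+O(r^2)+o(1),
$$
where $K_\Sigma$ is the Gaussian curvature. The catenoid accounts for $8\pi$. So the integral $E_0$ of $|\II|^2$ over $\Sigma\cap\{a/r<|X|<r\}$ is as small as we wish, if $r$ is small and we go far enough in the sequence. Then $|X||\II|$ is small there. Following the gradient of $|X|$ from the two catenoidal ends, we see that $X\cdot N/|X|$ stays small. So this region consists of two annuli, close at each scale to planes through $0$.

It remains to show that these planes hardly turn, which we do by Simon's method \cite{Si}. On one annulus let $E(u)$ be the integral of $|\II|^2$ over $\{\varrho e^{-u}<|X|<\varrho e^u\}$. The integral of $K_\Sigma$ over this set is small, and modulo $4\pi$ it is the signed area enclosed by the Gauss images of the two boundary curves. By the isoperimetric and Cauchy--Schwarz inequalities its modulus is at most $CE'(u)$. Hence $E\le CE'+C\varrho^2e^{2u}$. Integrating up to the largest allowed value $u(\varrho)=\min\{\log(r/\varrho),\log(\varrho r/a)\}$ gives
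$$
E(1)\le Ce^{-u(\varrho)/C}(E_0+r^2).
$$
By Poincar\'e's inequality, the means of $N$ at consecutive scales differ by at most $CE(1)^{1/2}$. The sum over all scales is at most $C(E_0+r^2)^{1/2}$. So $N$ is almost constant on each annulus, which determines the axis. The two annuli are disjoint graphs, and $\Omega$ lies outside the layer between them, hence on the side of the axis.
\qed

In case (iii) we speak of a \emph{neck} of size $a$, and we cut it by a flat disc $D\subset\Omega$ spanning the waist. If $n$ is the unit vector from one center towards the other, the flux and the torque through $D$ are
\begin{equation}\label{FL}
F=a(n+o(1)),\qquad L=c\wedge F+O(a^2).
\end{equation}
By compactness, there is $\eps_1>0$ such that the description of Lemma \ref{L:local} holds, up to small errors, near every point with $\mathcal D(B_{20}(x))\le\eps_1$. The errors and the sizes of the necks tend to $0$ with this deficit and with $1/R$.

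\begin{Lemma}\label{L:global}
Along a subsequence, $\sup_{x\in\Sigma}\mathcal D(B_1(x))\to0$.
\end{Lemma}

\Proof
Fix a small $\eps>0$ and suppose that $\mathcal Z=\{x\in\Sigma:\mathcal D(B_1(x))>\eps\}$ is not empty. Cut $\overline\Omega$ along the discs of all necks at distance more than $22$ from $\mathcal Z$. Let $P$ range over the pieces which meet $\mathcal Z+B_1$, and let $\Sigma_P=\Sigma\cap P$. These pieces lie in $\mathcal Z+B_{30}$, because a point farther away belongs to a piece formed by one or two almost round balls. Using a maximal $2$-separated subset of $\mathcal Z$ and (\ref{areabd}), we get
\begin{equation}\label{lower}
\sum_P\mathcal D(P)\ge c_0\,\eps\sum_P\area(\Sigma_P)
\end{equation}
with an absolute constant $c_0>0$.

Let $D_i$ be the discs bounding a piece $P$, and take $x_0\in P$. Integrating the divergence of $X-x_0$ on $\Sigma_P$, and that of $H(X-x_0)$ in $P$, gives
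$$
\area(\Sigma_P)-3\int_PH=\int_P(X-x_0)\cdot\nabla H+\pi\sum_i(c_i-x_0)\cdot F_i+O\Big(\sum_ia_i^2\Big).
$$
A normal segment crossing $D_i$ starts within $Ca_i$ of $c_i$, where $k\ge1/(Ca_i)$, so its length is $O(a_i)$. Hence the segments issuing from $\Sigma_P$ cover $P$ except for balls of radius $O(a_i)$. In particular every point of $P$ is within distance $2$ of $\Sigma_P$. Moreover $\Sigma_P$ has a definite amount of area within distance $4$ of each of its points. This follows from monotonicity away from the discs, while next to a disc $\Sigma_P$ contains almost a whole sphere. So $1+\mathrm{diam}\,P\le C\,\area(\Sigma_P)$. Since $H\to1$ uniformly and $w\to0$, we conclude that
\begin{equation}\label{upper}
\mathcal D(P)\le\Big(o(1)+C\sum_ia_i\Big)\area(\Sigma_P).
\end{equation}

The discs $D_i$ which separate $\Omega$ cut off disjoint regions. By (\ref{balance}) their sizes add up to $O(w)$. Since the genus is one, at most two of the $D_i$ are non-separating. For the same reason any two non-separating discs together separate $\Omega$, so their fluxes have the same modulus up to $O(w)$.

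Let $a_*$ be the least size of a non-separating neck at points with $\mathcal D(B_{20}(x))\le\eps_1$, with $a_*=\infty$ if there is none. This number does not depend on $\eps$. Along a subsequence it tends to $0$ or stays away from $0$. In the first case all non-separating $D_i$ have size $o(1)$. In the second case, if $\eps$ is small, none of the $D_i$ is non-separating. Either way $\sum a_i=o(1)$, uniformly in $P$, and (\ref{upper}) contradicts (\ref{lower}). So $\mathcal Z$ is eventually empty, for every small $\eps$.
\qed

\noindent\emph{Proof of Theorem \ref{T:radial}.} By the two lemmas, $\Omega$ consists of almost round unit balls joined by junctions of type (ii) or (iii), with errors uniformly $o(1)$. The centers are at mutual distance at least $2-o(1)$. As the genus is one, either the graph of junctions is a tree and exactly one junction has type (ii), or all junctions are necks and the graph has exactly one cycle. By $(H_1)$ the weight of each ball is \emph{outward}, by which we mean nonzero and at an angle $o(1)$ from the position vector.

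\step{Step 1. The trees.} A separating neck has zero torque, so by (\ref{FL}) its axis is radial up to $o(1)$. Consider the part of genus zero which it cuts off. All its necks are almost radial, and two necks of one ball are at an angle at least $\pi/3-o(1)$. So this part is a chain along which $|X|$ is monotone. By (\ref{balance}), the neck of the last ball points inwards from that ball. Hence the chain runs outwards, and the flux into it is outward.

If there were a junction of type (ii), then (\ref{balance}) for the two balls it joins would say that a sum of outward vectors vanishes. So there is a cycle of balls with centers $P_j$. Let $c_j$ and $F_j$ be the center and the flux of the neck from $P_j$ to $P_{j+1}$, and let $T_j=|F_j|$. All these necks have the same torque $L$. Moreover
$$
F_j-F_{j-1}+\Lambda_j=0,
$$
where $\Lambda_j$, the weight of the $j$-th ball together with its chain, is outward. Summation by parts gives
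\begin{equation}\label{virial}
\sum_jT_j\le\sum_jF_j\cdot(P_{j+1}-P_j)=\sum_j\Lambda_j\cdot P_j\le C\int_\Omega|X|^{-\gamma}=o(R).
\end{equation}

\step{Step 2. The torque is not too small.} We claim that, uniformly in $j$,
\begin{equation}\label{torque}
RT_j\le C|L|\quad\text{and}\quad T_j^2|c_j|=o(|L|).
\end{equation}
This is clear if $|L|\ge T_j|c_j|/100$. Otherwise, by (\ref{FL}), we can orient the cycle so that $F_j$ is within an angle $1/10$ of $-c_j$. Suppose that the same holds at an index $i\ge j$, with $T_i\ge T_j$. Then $F_{i+1}=F_i-\Lambda_{i+1}$ is longer than $F_i$ and has a positive inward component. If $|c_{i+1}|\ge40|L|/T_j$, then (\ref{FL}) shows that $F_{i+1}$ is again within $1/10$ of $-c_{i+1}$.

At each such step $|c_i|$ decreases by an amount between $1$ and $3$. The process must stop, so $40|L|/T_j\ge R-2$, which is the first estimate. It lasts at least $|c_j|/10$ steps, so $T_j|c_j|=o(R)$ by (\ref{virial}). Together with the first estimate, this gives the second.

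\step{Step 3. Planarity.} By (\ref{FL}) and (\ref{torque}),
$$
c_j\cdot L=O(T_j^2|c_j|)=o(|L|),\qquad F_j\cdot L=O(T_j^3)=o(T_j|L|).
$$
So all $P_j$ are within $o(1)$ of the plane through the origin orthogonal to $L$. The polygon with vertices $P_j$ has sides of length $2+o(1)$, and its vertices are at mutual distance at least $2-o(1)$. Its projection to that plane is therefore simple, and the polygon is a trivial knot. Since $\Omega$ is isotopic to a regular neighborhood of this polygon with some paths attached, $\Sigma$ is unknotted.
\qed

\end{document}
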